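# The Mpemba effect at every damping strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Mpemba effect, a system prepared farther from the bath temperature equilibrates sooner. For a Brownian particle with inertia, the effect has been derived in the limits of strong and weak damping, and weak damping has been found to forbid it in a single well. We prove results that hold for all damping strengths at once. In a deep double well, the amplitude of the slowest mode is an equilibrium population difference, up to an exponentially small error that is uniform in the damping. One potential can therefore have any prescribed number of strong Mpemba temperatures, at nearly the same positions for every damping. We also construct a smooth, convex single well with both the direct and the inverse effect at every damping. The single-well prohibition, valid for energy diffusion, thus fails for the Klein–Kramers equation.

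## I. Introduction

A hot system can overtake a warm one when both are placed in the same cold bath [1,2]. In Markovian dynamics, this Mpemba effect (ME) occurs when the hotter state has the smaller overlap with the slowest relaxation mode [3]. The effect is called strong when that overlap vanishes [4].

The overdamped particle is the best understood example. In a double well, the strong effect appears when the initial well populations match the final ones [5–7]. The effect also occurs in single wells [8], and potentials with several Mpemba temperatures have been designed [9]. In a harmonic model with a temperature-dependent center, the overlap is an equilibrium mean position [10].

Aharony Shapira, Chen, Vucelja and Raz [11] added inertia. They showed perturbatively that an overdamped effect survives at large damping, and they explored intermediate damping numerically. At weak damping they used Kramers' energy-diffusion equation to exclude the effect in smooth single wells and to obtain a strong inverse effect in a piecewise-linear double well. Liu, Vu, van Wijland and Hayakawa [12] extended the exclusion to general bath spectra and to symmetric double wells, again for energy diffusion. The low-temperature spectrum of the Klein–Kramers (KK) operator at fixed damping was analyzed rigorously in Ref. [13].

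These works leave open whether one potential can keep the effect over the whole range of damping. They also leave open whether the single-well exclusion holds at small but nonzero damping. We show that the first answer is yes, even for the strong effect, and that the second is no.

Sections II and III give the framework and the Mpemba criterion. Section IV treats double wells, Section V treats single wells, and Section VI concludes. The two longer proofs are in the Supplemental Material (SM) below.

## II. Underdamped framework

We set the mass and Boltzmann's constant to one. The particle moves on the real line in a smooth confining potential $V$, with energy $H=p^2/2+V(x)$, damping $\gamma>0$ and bath temperature $T_b$. Its density obeys

$$\partial_tf=\mathcal Lf=-p\,\partial_xf+\partial_p[(V'+\gamma p)f]+\gamma T_b\,\partial_p^2f. \tag{1}$$

Let $f_T\propto e^{-H/T}$ be the Boltzmann density and let $f_b=f_{T_b}$. We write $(g,g')=\int\bar g\,g'f_b\,dx\,dp$, with norm $\|\cdot\|$, and $\|\cdot\|_q$ for the norm of $L^q(f_b)$. The backward operator is

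$$G=\mathcal L^\dagger=A-\gamma N,\qquad A=p\,\partial_x-V'\partial_p,\qquad N=p\,\partial_p-T_b\,\partial_p^2. \tag{2}$$

Here $A$ is antisymmetric and $(g,Ng)=T_b\|\partial_pg\|^2$.

We use two standard facts.

1. Smooth compactly supported functions form a core for $G$, which generates a Markov semigroup [14]. This semigroup contracts every $L^q(f_b)$, and its adjoint is obtained by reversing $p$.
2. If $V=x^2/2$ outside a bounded set, then $e^{tG}$ is compact for $t>0$, and each eigenfunction multiplied by $\sqrt{f_b}$ is a Schwartz function [15].

## III. The spectral criterion for the Mpemba effect

Let $\lambda_2$ be the nonzero eigenvalue of $G$ with the largest real part, and let $u_2$ be its eigenfunction. For an initial temperature $T_i$, the slowest term in $f(t)-f_b$ is proportional to

$$a_2(T_i)=\int u_2\,f_{T_i}\,dx\,dp,\qquad a_2(T_b)=0. \tag{3}$$

There is a direct ME if $|a_2(T_h)|<|a_2(T_c)|$ for some $T_b<T_c<T_h$. The inverse ME is the corresponding statement below $T_b$. An isolated zero $T_*\ne T_b$ of $a_2$ is a strong Mpemba temperature.

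If $\lambda_2$ belongs to a complex pair, $|a_2|$ is the amplitude of the oscillating leading term, and we compare amplitudes as in Ref. [11]. If $\lambda_2$ has a single Jordan block, the leading term is still proportional to $a_2$.

## IV. Double-well potentials

The rate of barrier crossing depends strongly on $\gamma$. We show that the shape of the slow mode does not, which is all that the Mpemba criterion requires.

### A. A damping-independent estimate of the overlap

Split the line at a point $x_s$. Let $1_L$ be the indicator of $x<x_s$, and let $P_{\rm left}(T)$ be its equilibrium mean. Set $\sigma^2=P_{\rm left}(T_b)[1-P_{\rm left}(T_b)]$. Let $\Pi$ replace a function by its $f_b$-average on each side of $x_s$.

We need three equilibrium quantities. The first two, $k>0$ and $M\ge0$, satisfy

$$k\|\phi-\Pi\phi\|^2\le T_b\|\phi'\|^2\ \text{ for all }\phi(x),\qquad V''\ge-M. \tag{4}$$

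The third, $\varepsilon$, measures how well the two sides are separated. Choose real, smooth, compactly supported functions $\chi_1(x,p)$ and $\chi_2(x)$ with $A\chi_1=0$, and require

$$\|\chi_1-1_L\|^2,\quad\|\chi_2-1_L\|^2,\quad T_b\|\partial_p\chi_1\|^2,\quad \frac{T_b}{k}\|\chi_2'\|^2\ \le\ \varepsilon^2\sigma^2. \tag{5}$$

Define $\eta=4[(11+4M/k)\varepsilon^2]^{1/4}$. None of these numbers involves $\gamma$.

**Result 1.** *Let $2\le q<\infty$ and $1/q+1/q'=1$, and suppose $\eta^{2/q}\le1/120$. For every $\gamma>0$, the eigenvalue $\lambda_2$ is real and simple, and the rest of the relaxation is strictly faster. The eigenfunction $u_2$ is real and can be normalized so that, for $j=0,1$,*

$$\Big|\partial_{T_i}^j\big[a_2(T_i)-P_{\rm left}(T_i)+P_{\rm left}(T_b)\big]\Big|\le40\,\eta^{2/q}\,\Big\|\frac{\partial_{T_i}^jf_{T_i}}{f_b}\Big\|_{q'}\qquad(T_i<qT_b). \tag{6}$$

The proof is in SM S1. The population rule of Refs. [5–7] therefore holds with inertia, with one error bound for all $\gamma$.

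We now apply this at low temperature. Let $U$ be smooth, with exactly three critical points $x_L<x_s<x_R$, all nondegenerate. Assume $U(x_L)=U(x_R)=0$, $U(x_s)=E_B$, and $U''\ge c>0$ at large $|x|$. Take $V=U+W$, with $\sup|W'|+\sup|W''|$ below a small constant that depends on $U$. Then $V$ is again a double well and $M=O(1)$. We split at the maximum of $V$ and measure energy from its left minimum.

To estimate $k$, let $x_0$ be a minimum of $V$ and use

$$|\phi(x)-\phi(x_0)|^2\le|x-x_0|\,\Big|\int_{x_0}^x|\phi'(z)|^2dz\Big|.$$

Integrate against $e^{-V/T_b}$ over either half of that well and exchange the integrals. This gives $\int|\phi'|^2Q\,e^{-V/T_b}dz$ as an upper bound, where

$$Q(z)=\Big|\int_z^{\rm edge}|x-x_0|\,e^{-[V(x)-V(z)]/T_b}dx\Big|.$$

The function $Q$ is bounded for $T_b\le1$, because $V$ increases away from $x_0$ and $|V'|$ grows at least linearly. Hence we can take $k=cT_b$.

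To estimate $\varepsilon$, take $\chi_1=1_L\zeta(H)$ and $\chi_2=1_L\zeta(V)$. Here $\zeta$ is smooth, equals one below $E_B/2$, and vanishes above $3E_B/4$. Only energies above $E_B/2$ contribute to the left side of Eq. (5), while the two minima differ by less than $E_B/4$. Thus $\eta\le e^{-c/T_b}$ for small $T_b$.

Fix $\kappa>1$ and take $q=2\kappa$. For $\theta=T_i/T_b\in[1/\kappa,\kappa]$, the norms in Eq. (6) grow at most as a power of $1/T_b$. Therefore

$$a_2(\theta T_b)=P_{\rm left}(\theta T_b)-P_{\rm left}(T_b)+O(e^{-c/T_b}) \tag{7}$$

in $C^1([1/\kappa,\kappa])$, uniformly in $W$ and in $\gamma\in(0,\infty)$.

### B. Strong Mpemba effects at every damping

Near each minimum write $U=d_2z^2+d_3z^3+d_4z^4+\dots$, and define

$$\alpha_{L,R}=\frac{15d_3^2}{16d_2^3}-\frac{3d_4}{4d_2^2},\qquad\alpha=\alpha_L-\alpha_R.$$

**Result 2.** *(a) Suppose $\alpha\ne0$, and fix $\theta_*\in(1/\kappa,\kappa)$ with $\theta_*\ne1$. Let $V=U+\Delta\,x/(x_R-x_L)$ with $\Delta=\alpha\theta_*T_b^2$. For all sufficiently small $T_b$ and every $\gamma>0$, there is exactly one strong Mpemba temperature in $[T_b/\kappa,\kappa T_b]$. Uniformly in $\gamma$, it obeys*

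$$T_*T_b=\frac{\Delta}{\alpha}\,[1+O(T_b)]. \tag{8}$$

*(b) Fix distinct temperatures $T_b,T_1,\dots,T_n$ in the interior of a compact interval $I\subset(0,\infty)$, and fix a tolerance. There is one smooth double well that, for every $\gamma>0$, has exactly $n$ strong Mpemba temperatures in $I$, one within the tolerance of each $T_j$.*

To prove (a), let $\mathcal F(T)=\ln[P_{\rm left}/(1-P_{\rm left})]$. Laplace's method gives $\mathcal F(T)={\rm const}+\Delta/T+\alpha T+O(T_b^2)$ for $T$ of order $T_b$. Hence, in $C^1$ with respect to $\theta$,

$$\mathcal F(\theta T_b)-\mathcal F(T_b)=\alpha T_b\,\frac{(\theta-1)(\theta-\theta_*)}{\theta}+O(T_b^2).$$

The leading term has two simple zeros, and $P_{\rm left}$ stays away from $0$ and $1$. By Eq. (7), $a_2$ also has exactly two zeros. One is $\theta=1$, and the other is $\theta_*+O(T_b)$.

For example, $U=(x^2-1)^2(x^2+x+1)$ has $U'=(x^2-1)(6x^3+5x^2+2x-1)$, and the cubic factor is increasing. The coefficients $(d_2,d_3,d_4)$ are $(4,-8,9)$ on the left and $(12,24,19)$ on the right, so $\alpha=29/96$. At small $T_b$, the polynomial

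$$V(x)=(x^2-1)^2(x^2+x+1)+\tfrac{29}{192}\,\theta_*T_b^2\,x$$

thus has a strong effect at every damping. The effect is direct for $\theta_*>1$ and inverse for $\theta_*<1$.

To prove (b), note that multiplying $V$ and all temperatures by a constant only rescales $p$, $t$ and $\gamma$. We may therefore take $T_b$ small while keeping $\theta_j=T_j/T_b$ fixed. For a smooth compactly supported $w$, set

$$W(x)=\delta\,T_b\,w\big((x-x_L)\sqrt{U''(x_L)/T_b}\big).$$

Both $W'$ and $W''$ are $O(\delta)$. Let $\xi$ be a standard Gaussian variable. As $T_b\to0$, the function $\mathcal F(\theta T_b)$ converges in $C^1$ to

$${\rm const}+\ln\mathbb E\,e^{-\delta w(\sqrt\theta\,\xi)/\theta}={\rm const}-\frac\delta\theta\,\mathbb E\,w(\sqrt\theta\,\xi)+O(\delta^2).$$

Since $\mathbb E(\sqrt\theta\,\xi)^{2l}=(2l-1)!!\,\theta^l$, some even polynomial $w$ gives

$$\mathbb E\,w(\sqrt\theta\,\xi)=\theta(\theta-1)\prod_j(\theta-\theta_j).$$

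Cut this polynomial off far from the origin, then take $\delta$ small, and finally take $T_b$ small. Each step preserves the number of simple zeros and moves them arbitrarily little. Equation (7) completes the proof.

## V. Single-well potentials

Energy diffusion discards all modes that depend on the phase along an orbit. We show that one of these modes can be the slowest, and that a thermal quench can excite it. In this section $T_b=1$.

### A. Isochronous wells

Let $h$ be real, smooth, even and compactly supported. For small $\delta>0$, define $V$ by

$$x=y+\delta h(y),\qquad V(x)=y^2/2. \tag{9}$$

This classical shear of the parabola leaves the period equal to $2\pi$ at every energy [18]. The potential satisfies $V''=1+O(\delta)$ and equals $x^2/2$ outside a bounded set. Because $h'$ is odd, the equilibrium mean position is exactly

$$\langle x\rangle_T=\delta X(T),\qquad X(T)=\mathbb E\,g(\sqrt T\,\xi),\qquad g=(yh)'. \tag{10}$$

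The harmonic oscillator has exponents $\lambda_\pm=(-\gamma\pm\sqrt{\gamma^2-4})/2$. Define

$$\nu_0=-{\rm Re}\,\lambda_+,\qquad s(t)=\frac{e^{\lambda_+t}-e^{\lambda_-t}}{\lambda_+-\lambda_-},\qquad m(t)=(\dot s+\gamma s)^2+s^2,$$

with $s=te^{-t}$ at $\gamma=2$. Then $m(0)=1$ and $\dot m=-2\gamma s^2$. After a quench from $T_i$, the position variance of the oscillator is $\Theta(t)=1+(T_i-1)m(t)$.

**Result 3.** *As $\delta\to0$, the following hold uniformly in $\gamma\in(0,\infty)$ and $T_i\in[\frac12,\frac32]$. The slowest nonzero eigenvalues of $G$ are either one real number or one conjugate pair, with $\lambda_2=\lambda_++o(\nu_0)$. The eigenvalue $\lambda_2$ has a one-dimensional eigenspace and is real for $\gamma\ge3$. In a suitable normalization, which is real when $\lambda_2$ is real,*

$$a_2(T_i)=\delta\,b(T_i)+o(\delta)\min(1,\gamma), \tag{11}$$

*where*

$$
\begin{aligned}
b(T_i)&=X(T_i)-X(1)-\lambda_+\int_0^\infty e^{-\lambda_+t}\,[X(\Theta(t))-X(1)]\,dt\\
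&=2\gamma(T_i-1)\int_0^\infty e^{-\lambda_+t}s(t)^2X'(\Theta(t))\,dt.
\end{aligned}\tag{12}
$$

The proof is in SM S2. The uniformity is essential, because it allows $\gamma\to0$ in a fixed potential.

### B. Weak damping and thermal expansion

Let $\gamma\le1$. The function $e^{-\lambda_+t}s^2$ is a sum of three decaying exponentials with bounded coefficients. Their frequencies are odd multiples of ${\rm Im}\,\lambda_+\ge\sqrt3/2$. Integrating the last integral in Eq. (12) by parts gives the boundary term

$$X'(T_i)\int_0^\infty e^{-\lambda_+t}s^2dt=\frac{2X'(T_i)}{\lambda_+-2\lambda_-}.$$

The remainder contains $\dot\Theta=-2\gamma(T_i-1)s^2$. It therefore carries a factor $\gamma$ and again has only odd frequencies. A second integration by parts bounds it by $C\gamma\|X\|_{C^3}$, since $\int|\dot\Theta|\,dt\le\frac12$. Thus

$$b(T_i)=\frac{4\gamma}{3i}\,(T_i-1)X'(T_i)+O(\gamma^2)\|X\|_{C^3}. \tag{13}$$

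To leading order, the overlap is proportional to the thermal expansion coefficient $d\langle x\rangle_T/dT$ at the initial temperature. A sign change of this coefficient away from $T_b$ produces an ME at all sufficiently weak damping.

For $\gamma$ bounded away from zero, $|\lambda_+|/\nu_0$ is bounded. Also $m(t)\le C(1+\nu_0t)^2e^{-2\nu_0t}$ by Eq. (S7). The first line of Eq. (12), together with Eq. (13), then gives for all $\gamma$

$$|b(T_i)|\le C\min(1,\gamma)\,\|X\|_{C^3}. \tag{14}$$

### C. Mpemba effects in a single well

**Result 4.** *(a) There is one smooth, uniformly convex potential of the form (9) that has both a direct and an inverse ME for every $\gamma>0$. Both effects are strong whenever $\lambda_2$ is real.*

*(b) For each $\gamma\in(0,2)$, however small, and each $T_*\in[\frac12,\frac32]$ other than $1$, some such potential has a strong ME at exactly $T_*$.*

We first observe that $X$ can be chosen almost freely. The choice $h=y^{2l}$ gives $X=(2l+1)!!\,T^l$, and a distant cutoff changes $X$ arbitrarily little in $C^3([\frac12,\frac32])$. The attainable functions $X$ are therefore dense in that space. By Eqs. (11) and (14), it suffices for (a) to find any smooth $X$ for which $|b|$ satisfies the Mpemba inequalities with a margin $c\min(1,\gamma)$.

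Write $\vartheta=T-1$. Let $0\le\beta\le1$ be a smooth bump supported in $[-1,1]$, with $\beta(0)=1$. For a height $D$ and a width $d<1/16$, take

$$X=\vartheta-\frac{64}{3}\vartheta^3+D\left[\beta\Big(\frac{|\vartheta|-1/4}{d}\Big)-\beta\Big(\frac{|\vartheta|-3/8}{d}\Big)\right]. \tag{15}$$

The value $b(T_i)$ depends only on $X$ between $1$ and $T_i$. For $|T_i-1|\le1/8$, only the cubic polynomial contributes. Equation (13) gives $|b|/\gamma\to1/16$ at $T_i=1\pm\frac1{16}$ and $|b|/\gamma\to0$ at $T_i=1\pm\frac18$. Hence there is a $\gamma_0\le1$, independent of $D$ and $d$, such that

$$|b(1\pm\tfrac1{16})|-|b(1\pm\tfrac18)|\ge\gamma/20\qquad(\gamma\le\gamma_0).$$

For $\gamma\ge\gamma_0$, the polynomial contributes at most a constant $C_1$ to $|b|$. Set $D=2C_1+3$.

In the first line of Eq. (12), the contribution of the bumps to the integral term tends to zero with $d$, uniformly in $\gamma\ge\gamma_0$. To see this, put $t'=\nu_0t$. The function $m(t'/\nu_0)$ is strictly decreasing in $t'$ and continuous in $\gamma\in[\gamma_0,\infty]$, with value $e^{-2t'}$ at $\gamma=\infty$. The bound on $m$ confines the integration to a fixed interval of $t'$. Along any sequence with $d\to0$ and $\gamma$ converging in $[\gamma_0,\infty]$, the bounded integrand tends to zero except at no more than two points. Dominated convergence proves the claim.

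Choose $d$ so that this contribution is below one at the six temperatures in the next display. Then

$$|b(1\pm\tfrac14)-D|,\quad|b(1\pm\tfrac38)+D|,\quad|b(1\pm\tfrac12)|\ \le\ C_1+1.$$

It follows that $|b(1\pm\frac14)|-|b(1\pm\frac12)|\ge1$ for all $\gamma\ge\gamma_0$. Both effects are now established for every $\gamma$.

If $\lambda_2$ is real, then $\gamma>1$ by Result 3. In that case $a_2$ is real and changes sign between $1\pm\frac14$ and $1\pm\frac38$. The zeros are isolated because $a_2$ is analytic in $T_i$. This proves (a).

For (b), fix $T'$ strictly between $1$ and $T_*$. The phase of the kernel $e^{-\lambda_+t}s^2$ varies on every time interval. Choosing $X'$ between $1$ and $T'$ therefore gives $b(T')$ any complex value, and choosing it between $T'$ and $T_*$ then does the same for $b(T_*)$. By density, the real-linear map $h\mapsto(b(T'),b(T_*))$ is onto $\mathbb C^2$.

Take an affine family $h_z$, $|z|\le1$, with image $(1,z)$. The estimates in SM S2 are uniform over this family. They give $\lambda_2$ as a simple zero of a determinant that is continuous in $z$, so $a_2$ is continuous in $z$. Since $a_2(T_*)/\delta=z+o(1)$, its winding number on $|z|=1$ is one. It therefore vanishes at some $z$ in the disc, while $a_2(T')\ne0$. This proves (b).

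The monotonicity arguments of Refs. [11,12] are correct for energy diffusion. For the potentials (9), that equation is the same as for the harmonic oscillator, and its slowest rate is $\gamma$. The KK equation, however, has an oscillating mode with rate close to $\gamma/2$ and amplitude of order $\gamma\delta$. This amplitude vanishes as $\gamma\to0$, yet the mode controls the final relaxation at each small $\gamma>0$. The limits $\gamma\to0$ and $t\to\infty$ do not commute.

## VI. Conclusions

The Mpemba effect can persist in a fixed smooth potential over the entire range of damping. In deep double wells, the strong Mpemba temperatures are set by equilibrium populations and can be placed at will. In nearly harmonic isochronous wells, an oscillating mode gives an effect that energy diffusion misses.

Both constructions have restrictions. The double wells need a high barrier and nearly degenerate minima. The single wells are tuned to have an energy-independent period, and we have not decided the small-damping question for generic single wells.

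Reference [11] noted that similar toy potentials are used to model the Mpemba effect and negative thermal expansion. Equation (13) gives a quantitative link between the two, although it makes no claim about water.

## References

[1] E. B. Mpemba and D. G. Osborne, Phys. Educ. **4**, 172 (1969).

[2] G. Teza, J. Bechhoefer, A. Lasanta, O. Raz and M. Vucelja, arXiv:2502.01758.

[3] Z. Lu and O. Raz, Proc. Natl. Acad. Sci. USA **114**, 5083 (2017).

[4] I. Klich, O. Raz, O. Hirschberg and M. Vucelja, Phys. Rev. X **9**, 021060 (2019).

[5] A. Kumar and J. Bechhoefer, Nature **584**, 64 (2020).

[6] R. Chétrite, A. Kumar and J. Bechhoefer, arXiv:2101.06394.

[7] M. R. Walker and M. Vucelja, arXiv:2212.07496.

[8] A. Biswas and R. Rajesh, arXiv:2305.06613.

[9] Y. Liu, T. V. Vu, R. Chétrite, F. van Wijland and H. Hayakawa, arXiv:2606.03445.

[10] R. Yaacoby, arXiv:2610.19870.

[11] S. Aharony Shapira, G. Chen, M. Vucelja and O. Raz, *Extending the Mpemba effect to the underdamped realm*, arXiv:2607.11797.

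[12] Y. Liu, T. V. Vu, F. van Wijland and H. Hayakawa, *Quantization breaks classical Mpemba constraints*, arXiv:2611.15349.

[13] F. Hérau, M. Hitrik and J. Sjöstrand, arXiv:math/0703684 and arXiv:0801.3615.

[14] B. Helffer and F. Nier, Lecture Notes in Mathematics **1862** (Springer, 2005), Chap. 5.

[15] F. Hérau and F. Nier, Arch. Ration. Mech. Anal. **171**, 151 (2004).

[16] J. Dolbeault, C. Mouhot and C. Schmeiser, Trans. Amer. Math. Soc. **367**, 3807 (2015).

[17] Z. Fan, B. Li and J. Lu, arXiv:2604.10068.

[18] L. D. Landau and E. M. Lifshitz, *Mechanics*, §12.

[19] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202** (2009).

[20] A. Chojnowska-Michalik and B. Goldys, J. Math. Kyoto Univ. **36**, 481 (1996).

---

# Supplemental Material

## S1. Proof of Result 1

We find a time $t_0(\gamma)$ at which each well has equilibrated but little probability has crossed the barrier.

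### A. Relaxation within the wells

We use the corrector method of Dolbeault, Mouhot and Schmeiser [16], with a rescaled corrector (compare Ref. [17]). For a real function $g$, write $g=\rho+g_\perp$, where $\rho(x)$ is the Maxwellian average over $p$. Let $K=-T_b\partial_x^2+V'\partial_x$, which equals $A^*A$ when $A$ is restricted to functions of $x$. Define

$$\phi=(k+K)^{-1}\rho,\qquad\mathcal C=(g_\perp,A\phi),\qquad Y^2=(\rho,K\phi)=k(\phi,K\phi)+\|K\phi\|^2.$$

Since $\|A\phi\|^2=(\phi,K\phi)\le\|\rho\|^2/4k$, we have $|\mathcal C|\le\|g\|^2/(4\sqrt k)$. Equation (4) and the relation $\rho=k\phi+K\phi$ give

$$\|(1-\Pi)g\|^2\le\|g_\perp\|^2+2Y^2. \tag{S1}$$

Along $\dot g=Gg$ we have $\dot\rho=-A^*g_\perp$. Also $NA\phi=A\phi$, because $A\phi=p\phi'$. Therefore

$$\dot{\mathcal C}=Y^2-\big(g_\perp,(p^2-T_b)\phi''\big)-\gamma(g_\perp,A\phi)-\big(g_\perp,A(k+K)^{-1}A^*g_\perp\big).$$

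The last operator has norm at most one, and $\|A\phi\|\le Y/\sqrt k$. The identity

$$\|K\phi\|^2=T_b^2\|\phi''\|^2+T_b(\phi',V''\phi')$$

gives $\|(p^2-T_b)\phi''\|^2=2T_b^2\|\phi''\|^2\le2(1+M/k)Y^2$. By Young's inequality,

$$Y^2\le2\dot{\mathcal C}+\Big(6+\frac{4M}k+\frac{2\gamma^2}k\Big)\|g_\perp\|^2. \tag{S2}$$

This holds on the core, and it extends to the domain of $G$ because $\mathcal C$ and $Y^2$ are bounded quadratic forms.

Since $(g,Ng)\ge\|g_\perp\|^2$, we have $\int_0^\infty\|g_\perp\|^2dt\le\|g(0)\|^2/2\gamma$. Integrate Eqs. (S1) and (S2), and use $2/\sqrt k\le1/\gamma+\gamma/k$. By density, for every $g\in L^2$,

$$\int_0^\infty\|(1-\Pi)e^{tG}g\|^2dt\le\tau\|g\|^2,\qquad\tau=\frac{8+4M/k}{\gamma}+\frac{3\gamma}{k}. \tag{S3}$$

### B. Leakage between the wells

For $w=e^{tG}\chi_j-\chi_j$,

$$\frac d{dt}\|w\|^2=-2\gamma T_b\|\partial_pw\|^2+2(w,G\chi_j).$$

Here $(w,G\chi_1)=-\gamma T_b(\partial_pw,\partial_p\chi_1)$ and $(w,G\chi_2)=T_b(\partial_pw,\chi_2')$. Completing the square bounds the derivative by $\gamma\varepsilon^2\sigma^2/2$ for $j=1$ and by $k\varepsilon^2\sigma^2/2\gamma$ for $j=2$.

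The range of $\Pi$ has the orthonormal basis $1$ and $[1_L-P_{\rm left}(T_b)]/\sigma$. Using the better of the two bounds gives

$$\|(e^{tG}-1)\Pi\|\le\varepsilon\Big[2+\sqrt{\tfrac t2\min(\gamma,k/\gamma)}\Big]. \tag{S4}$$

Momentum reversal gives the same bound for $\|\Pi(e^{tG}-1)\|$.

### C. The slow eigenfunction

Let $\Lambda=11+4M/k$. The damping cancels between the last two estimates, because $\tau\min(\gamma,k/\gamma)\le\Lambda$.

Set $t_0=\tau/(\varepsilon\sqrt\Lambda)$. For $\|g\|=1$, Eq. (S3) provides a $t\le t_0$ with $\|(1-\Pi)e^{tG}g\|^2\le\tau/t_0$. Decompose

$$(e^{t_0G}-\Pi)g=e^{(t_0-t)G}(1-\Pi)e^{tG}g+(e^{(t_0-t)G}-1)\Pi e^{tG}g+\Pi(e^{tG}-1)g.$$

With Eq. (S4), this gives

$$\|e^{t_0G}-\Pi\|\le(1+\sqrt2)(\varepsilon^2\Lambda)^{1/4}+4\varepsilon\le\eta.$$

On $L^\infty$ the same operator has norm at most $2$. By Riesz–Thorin interpolation, its norm on $L^q$ is at most $\eta'=2\eta^{2/q}\le1/60$.

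If $|z|\ge\frac12$ and $|z-1|\ge\frac12$, then

$$(z-\Pi)^{-1}=\frac1z+\frac{\Pi}{z(z-1)}$$

has norm at most $6$. A Neumann series shows that $e^{t_0G}$ has no spectrum there, on either $L^2$ or $L^q$. Its spectral projection $\tilde\Pi$ for the disc $|z-1|<\frac12$ satisfies

$$\|\tilde\Pi-\Pi\|_{q\to q}\le\frac{18\eta'}{1-6\eta'}\le20\eta'<1.$$

Thus $\tilde\Pi$ has rank two. Its range is spanned by $1$ and the real, mean-zero function $u_2=\tilde\Pi[1_L-P_{\rm left}(T_b)]$.

The semigroup commutes with $\tilde\Pi$ and preserves means and real functions. Hence $e^{tG}u_2=e^{\lambda_2t}u_2$, with $\lambda_2$ real and $e^{\lambda_2t_0}>\frac12$. If $\lambda_2$ were zero, then $\partial_pu_2=0$ and $Au_2=0$, so $u_2$ would be constant. Therefore $\lambda_2<0$.

The remaining spectrum of $e^{t_0G}$ lies in $|z|<\frac12$ and decays strictly faster. By duality, the same holds for the evolution of $f_{T_i}/f_b\in L^{q'}$. Finally, $\|u_2-1_L+P_{\rm left}(T_b)\|_q\le20\eta'$, and Hölder's inequality gives Eq. (6). ∎

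## S2. Proof of Result 3

All constants and $o(\cdot)$ terms below are uniform in $\gamma$. We use $\nu_0\le\min(1,\gamma/2)$ and $\gamma\nu_0\le2$.

### A. Slow modes have bounded frequency

Let $Gu=\lambda u$, with $\|u\|=1$ and $\nu=-{\rm Re}\,\lambda\le3\nu_0/2$. Following the commutator method of Ref. [19], differentiate the equation:

$$(G-\lambda)u_p=\gamma u_p-u_x,\qquad(G-\lambda)u_x=V''u_p.$$

Put $n_x=\|u_x\|$ and $n_p=\|u_p\|$. We apply the identity

$${\rm Re}\,[(\phi,(G-\lambda)\psi)+(\psi,(G-\lambda)\phi)]=2\nu\,{\rm Re}(\phi,\psi)-2\gamma\,{\rm Re}(\phi_p,\psi_p)$$

to the pairs $(u,u)$, $(u_p,u_p)$, $(u_x,u_x)$ and $(u_x,u_p)$. Since $|V''|\le2$ and $\nu<\gamma$, we get

$$\gamma n_p^2=\nu,\qquad\gamma\|u_{pp}\|^2\le n_xn_p,\qquad\gamma\|u_{xp}\|^2\le\nu n_x^2+2n_xn_p,$$

$$n_x^2\le2\gamma\|u_{xp}\|\,\|u_{pp}\|+\gamma n_xn_p+2n_p^2.$$

The numbers $\nu$, $n_p$ and $\gamma n_p$ are bounded. Thus $n_x^2\le C(n_x^{3/2}+n_x+1)$, and so $n_x\le C$. From $(u,Au)=(u_p,u_x)-(u_x,u_p)$ we obtain $|{\rm Im}\,\lambda|\le2n_xn_p$. All such eigenvalues therefore lie in

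$$\mathcal R=\{\lambda:\ -\tfrac32\nu_0\le{\rm Re}\,\lambda\le\nu_0,\ \ \gamma|\lambda|^2\le C_0\nu_0\},$$

where we take $C_0\ge8$.

### B. Reduction to a uniformly small perturbation

In the coordinates $(y,p)$, let $J=1+\delta h'(y)$ and $A_0=p\,\partial_y-y\,\partial_p$. Then $A=J^{-1}A_0$ and $f_b\,dx\,dp=J\,d\mu$, where $\mu$ is the standard Gaussian measure. From now on, norms and scalar products refer to $\mu$. With $G_0=A_0-\gamma N$, the eigenvalue equation is

$$(G_0-\lambda)u=\delta h'(\gamma N+\lambda)u. \tag{S5}$$

At weak damping, the term $\delta\lambda h'$ is much larger than the spectral gap. We remove it exactly. Because $h'$ is odd, the function

$$\Phi(y,p)=-\frac12\int_0^\pi h'(y\cos t+p\sin t)\,dt$$

solves $A_0\Phi=h'$. It is bounded and has bounded derivatives. The substitution $u=e^{\delta\lambda\Phi}v$ turns Eq. (S5) into

$$(G_0-\lambda)v=\delta B_\delta(\lambda)v, \tag{S6}$$

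where

$$(\phi,\delta B_\delta v)=\gamma\int\big[J(\bar\phi_p-\delta\lambda\Phi_p\bar\phi)(v_p+\delta\lambda\Phi_pv)-\bar\phi_pv_p\big]\,d\mu.$$

Let $\mathcal H_+$ have the norm $\|v\|_+^2=\gamma\|v_p\|^2+\nu_0\|v\|^2$, and let $\mathcal H_-$ be its dual. On $\mathcal R$ we have $\sqrt\gamma\,|\lambda|\le C\sqrt{\nu_0}$. Hence $B_\delta(\lambda):\mathcal H_+\to\mathcal H_-$ is uniformly bounded and holomorphic in $\lambda$. By the core property, the eigenfunctions of $G$ correspond exactly to the solutions $v\in\mathcal H_+$ of Eq. (S6).

### C. Eigenvalues

Let $E_n$ be the span of the Hermite polynomials of total degree $n$. These spaces are orthogonal in both $L^2$ and $\mathcal H_+$. The semigroup $e^{tG_0}$ acts on $E_n$ as the $n$th symmetric tensor power of its action on $E_1$ [20].

On $E_1$ we have $G_0y=p$ and $G_0p=-y-\gamma p$. The Schur form of this matrix has diagonal entries $\lambda_\pm$ and an off-diagonal entry of modulus $\min(\gamma,2)$. For $\gamma\le3$, that entry is $O(\nu_0)$. For $\gamma\ge3$, the distance from $\lambda_-$ to $\mathcal R$ is at least $2$. In both cases,

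$$\|e^{tG_0}|_{E_1}\|\le C(1+\nu_0t)e^{-\nu_0t}. \tag{S7}$$

Since $e^{tG_0}$ is a contraction, the square of this bound holds on $E_{\ge2}=\bigoplus_{n\ge2}E_n$. Thus $\|(G_0-\lambda)^{-1}\|\le C/\nu_0$ on $E_{\ge2}$ throughout $\mathcal R$.

Fix $r<1/10$. On $E_0\oplus E_1$, the Schur form gives the bound $C_r/\nu_0$ for $\lambda\in\mathcal R$ outside the discs of radius $r\nu_0$ around $0$ and $\lambda_\pm$.

These $L^2$ bounds imply $O(1)$ bounds from $\mathcal H_-$ to $\mathcal H_+$. Indeed, for $z=\nu_0+i\,{\rm Im}\,\lambda$ we have ${\rm Re}(v,(z-G_0)v)=\|v\|_+^2$. So $R_z=(G_0-z)^{-1}$ has norm at most one between these spaces. The claim follows from

$$R_\lambda=R_z+(\lambda-z)R_z^2+(\lambda-z)^2R_zR_\lambda R_z,$$

using $|\lambda-z|\le3\nu_0$ and $\nu_0\|v\|_-\le\sqrt{\nu_0}\,\|v\|\le\|v\|_+$.

We can now eliminate the $E_{\ge2}$ component of Eq. (S6) by a Neumann series. This leaves a holomorphic $3\times3$ matrix on $E_0\oplus E_1$. It differs from $G_0-\lambda$ by $O(\delta)$ as a map from $\mathcal H_+$ to $\mathcal H_-$. Outside the three discs, its determinant is the unperturbed one multiplied by $1+O_r(\delta)$.

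For small $\delta$, all eigenvalues in $\mathcal R$ therefore lie in the discs. By Rouché's theorem, each connected component of their union that lies inside $\mathcal R$ contains as many zeros as centers, counted with multiplicity. The disc around $0$ contains only the equilibrium eigenvalue.

The component containing $\lambda_+$ lies inside $\mathcal R$, so ${\rm Re}\,\lambda_2\ge-(1+3r)\nu_0$. Any disc that reaches this half-plane also lies inside $\mathcal R$. There are consequently at most two slowest eigenvalues. By conjugation symmetry, they are one real number or one conjugate pair.

Choosing ${\rm Im}\,\lambda_2\ge0$ gives $|\lambda_2-\lambda_+|\le5r\nu_0$. Since $r$ is arbitrary, $\lambda_2=\lambda_++o(\nu_0)$. For $\gamma\ge3$, the disc around $\lambda_+$ contains exactly one zero, which must be real.

### D. Eigenfunction

Write $v=\ell+w$, with $\ell=c_1y+c_2p$ and $w\perp E_1$. Let $R^\perp_\lambda$ denote the resolvent of $G_0$ on $E_1^\perp$, extended by zero on $E_1$. Projecting Eq. (S6) onto $E_1^\perp$ and onto $y$ gives

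$$w=\delta R^\perp_{\lambda_2}B_\delta v,\qquad|c_2+\lambda_2c_1|\le C\delta\sqrt{\nu_0}\,\|v\|_+.$$

Since $\|\ell\|_+^2=\nu_0|c_1|^2+(\gamma+\nu_0)|c_2|^2$, these imply $\|v\|_+\le C\sqrt{\nu_0}\,|c_1|$ for small $\delta$. The eigenspace is therefore one-dimensional, and we normalize $c_1=1$. With $\ell_+=y-\lambda_+p$, we obtain $\|v-\ell_+\|_+=o(\sqrt{\nu_0})$.

The differences $R^\perp_{\lambda_2}-R^\perp_{\lambda_+}$ and $B_\delta(\lambda_2)-B_0(\lambda_+)$ tend to zero in their operator norms, because $\lambda_2-\lambda_+=o(\nu_0)$ and $\gamma\nu_0\le2$. It follows that

$$Ju_2=\ell+\delta Z+o(\delta)\quad\text{in }L^2(\mu), \tag{S8}$$

where $Z=R^\perp_{\lambda_+}B_0(\lambda_+)\ell_++(h'+\lambda_+\Phi)\ell_+$. The function $Z$ is independent of $\delta$ and uniformly bounded in $L^2$.

### E. Overlap coefficient

Let $\psi=f_{T_i}/f_b=T_i^{-1}e^{(1-1/T_i)H}$. Both $\psi$ and $N\psi$ are even under $(y,p)\to(-y,-p)$. They are bounded in $L^2(\mu)$ for $T_i\in[\frac12,\frac32]$. Since $A\psi=0$, the eigenvalue equation gives two exact expressions:

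$$a_2=\int Ju_2\,\psi\,d\mu=-\frac\gamma{\lambda_2}\int Ju_2\,N\psi\,d\mu.$$

The odd function $\ell$ drops out of both. By Eq. (S8), the first expression gives $a_2/\delta=\int Z\psi\,d\mu+o(1)$. For $\gamma\le1$ we have $|\lambda_+|=1$, and the second expression shows that $a_2/\delta$ approaches its limit with error $o(1)\gamma$. The two limits agree at each fixed $\gamma$. This proves Eq. (11), with $b=\int Z\psi\,d\mu$.

It remains to evaluate $b$. Let $u^{(1)}$ be the even part of $Z-h'\ell_+$. Take the even part of Eq. (S5), divide by $\delta$, and let $\delta\to0$ in the sense of distributions. Using $G_0\ell_+=\lambda_+\ell_+$, we find

$$(G_0-\lambda_+)u^{(1)}=h'A_0\ell_+=h'(p+\lambda_+y).$$

The operator $G_0-\lambda_+$ is invertible on even functions, and $G_0h=ph'$. With $g=(yh)'$, the solution is $u^{(1)}=h+\lambda_+(G_0-\lambda_+)^{-1}g$.

The function $g-X(1)$ belongs to $E_{\ge2}$, so its resolvent is a convergent Laplace integral. The even part of $Z$ is therefore

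$$g-\lambda_+ph'-X(1)-\lambda_+\int_0^\infty e^{-\lambda_+t}\big[e^{tG_0}g-X(1)\big]dt.$$

Under $\psi\,d\mu$, the mean of $ph'$ is zero and the mean of $e^{tG_0}g$ is $X(\Theta(t))$. This gives the first line of Eq. (12). The second follows by integration by parts, using $\dot m=-2\gamma s^2$. ∎
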